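# Scalable surface-electrode ion traps with exactly field-free junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a gapless plane of electrodes, each grounded or connected to one common rf source, can produce a two-dimensional trap array with exactly zero ponderomotive barrier. The rf field vanishes along every transport path, junctions included, and nowhere else in a surrounding tube. The result covers rhombic, kagome, rectangular and triangular arrays at any ion height. We work out one array explicitly and give closed-form rails that approximate it with exponentially small error. If harmonic confinement is also required at the junction, its barrier scales as the fourth power of the secular frequency, and this exponent is optimal.

## 1 Introduction

One way to scale a trapped-ion processor is to move ions between the zones of a large array [1]. Surface-electrode traps [2] suit this purpose because the whole array is patterned on one substrate. Amini et al. [3] built such an array around a hexagon of six Y junctions. The residual rf field near a junction forms barriers in the ponderomotive potential, and they lowered these by a factor of more than 300 by numerically adjusting the electrode edges. The remaining field drives micromotion, converts rf noise into heating [4], and exerts different forces on ions of different mass.

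We show here that, in the electrostatic model used in [3], the barriers can be removed entirely. A fixed planar pattern with a single rf amplitude and phase suffices, and no field-free escape channel opens at the junctions. One of the arrays covered contains a honeycomb of transport paths, so hexagonal rings with 120° junctions can be traversed without meeting any rf field.

The construction has two steps. We first find a smoothly graded surface potential with the required field on the paths (section 3.3). We then replace it by a pattern of rf and ground without changing that field at any point of the paths (section 3.4). The main result is the theorem in section 4.1. All results are analytical, and the numbers quoted are evaluations of the displayed formulas.

## 2 Electrode model

We use the gapless plane approximation [5,6]. The chip is the plane $z=0$, with coordinate $\mathbf r=(x,y)$, and carries the potential $V\sigma(\mathbf r)\cos\Omega t$. The pattern $\sigma$ is periodic with reciprocal lattice $\Lambda$, and $\langle\cdot\rangle$ denotes the average over a unit cell. In units of $V$, the rf potential above the chip is

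$$\phi_\sigma(\mathbf r,z)=\sum_{\mathbf k\in\Lambda}\hat\sigma(\mathbf k)\,e^{i\mathbf k\cdot\mathbf r-|\mathbf k|z}.\tag{1}$$

An ion of charge $Q$ and mass $m$ sees the ponderomotive potential

$$U=\frac{Q^2V^2}{4m\Omega^2}\,|\nabla\phi_\sigma|^2 .\tag{2}$$

A trap with one rf source has a *two-level* pattern, $\sigma\in\{0,1\}$. Its grounded part can be segmented into control electrodes, and islands can be fed from a buried layer as in [3]. Graded patterns serve only as an intermediate step. Below, $c$ and $C$ denote positive constants whose values may change from line to line.

## 3 Trap geometry

Surface-electrode junctions developed since [3] reduce the residual field by numerical optimization, often balancing it against confinement [7–10]. Reliable transport has been achieved by steering ions through that field [8,11,12]. Other proposals move the rf null by varying several rf amplitudes [13], or use highly symmetric crossings that leak along an extra null line (see [14]).

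Wesenberg [14] showed that the quadrupole must vanish where field-free paths cross, and that a straight field-free path cannot end at a junction. He identified the confining oblique hexapole and right-angle octupole crossings and proposed three-dimensional electrodes for the former, leaving a surface-electrode realization open. His recent work [15] constructs fields with periodic null networks. Those fields are odd about the plane of the ions, so they are not of the form (1), and electrodes are not considered. To our knowledge, no exactly field-free, confining junction has been obtained from a fixed planar pattern with one rf source.

Our networks consist of straight *lanes* at height $h$. Take $J\ge2$ pairwise non-parallel primitive vectors $\mathbf b_j\in\Lambda$ and offsets $\mathbf r_j$. The lanes of family $j$ are

$$\theta_j(\mathbf r):=\mathbf b_j\cdot(\mathbf r-\mathbf r_j)\in2\pi\mathbb Z,\qquad z=h .$$

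They have unit tangent $\mathbf e_j$ and horizontal unit normal $\mathbf n_j=\mathbf b_j/|\mathbf b_j|$. Since $\mathbf b_j$ is primitive, they are lattice translates of one another. The projection $Z$ of all the lanes divides the chip into open polygons, finitely many up to translation.

We call the network *ideal* for $\phi$ if:

1. $\nabla\phi=0$ at every point of every lane;
2. the Hessian $\nabla\nabla\phi$ is nonzero on the lanes, except at crossings;
3. $\nabla\phi$ has no other zero within some fixed distance of the lanes.

Under conditions 1 and 2, the Hessian is traceless and annihilates the tangent, so its transverse block is invertible and gives harmonic radial confinement. By condition 3 and periodicity, a ponderomotive wall of positive height encloses the whole network.

### 3.1 Lane conditions

A *row* is a nonempty set $R_{j\kappa}=\{\mathbf k\in\Lambda:\mathbf k\cdot\mathbf e_j=\kappa\}$. For each $j$ the values of $\kappa$ are equally spaced, and each row is a translate of $\mathbb Z\mathbf b_j$. On a row we write $t=\mathbf k\cdot\mathbf n_j$, so that $|\mathbf k|=\sqrt{\kappa^2+t^2}$.

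Fix an order $q\ge1$. By Laplace's equation, all derivatives of $\phi$ up to order $q$ on a lane are determined by the restrictions to it of $\partial_n^{\,l}\phi$ for $l\le q$ and $\partial_n^{\,l}\partial_z\phi$ for $l\le q-1$. Up to constant factors, the Fourier coefficients of these restrictions along the lane are

$$\sum_{\mathbf k\in R_{j\kappa}}t^l e^{i\mathbf k\cdot\mathbf r_j}F(\mathbf k),\qquad \sum_{\mathbf k\in R_{j\kappa}}|\mathbf k|\,t^l e^{i\mathbf k\cdot\mathbf r_j}F(\mathbf k),\tag{3}$$

where $F(\mathbf k)=\hat\sigma(\mathbf k)e^{-h|\mathbf k|}$.

A *multiplier* $\lambda$ assigns a complex weight to each sum in (3). Equivalently, it assigns to each row polynomials $A_{j\kappa}(t)$ and $B_{j\kappa}(t)$ of degrees at most $q$ and $q-1$. Define

$$A(\mathbf k)=\sum_{j=1}^J e^{i\mathbf k\cdot\mathbf r_j}A_{j,\mathbf k\cdot\mathbf e_j}(\mathbf k\cdot\mathbf n_j),$$

define $B(\mathbf k)$ in the same way, and put $T_\lambda=A+|\mathbf k|B$. The weighted total of the sums (3) is then $\sum T_\lambda(\mathbf k)F(\mathbf k)$. Let $|\lambda|_s$ be the largest modulus of a weight among the rows with $|\kappa|\le s$.

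### 3.2 Estimates for the multipliers

The first estimate limits cancellation between different families of lanes.

**Lemma 1.** *There is an $s_0$, depending only on the network and $q$, with the following property. If $a\ge0$ and $|T_\lambda(\mathbf k)|\le Me^{a|\mathbf k|}$ on $\Lambda$, then for every $a'>a$ and $s\ge0$,*

$$|\lambda|_s\le C\,(M+|\lambda|_{s_0})\,e^{a's},$$

*where $C$ is independent of $\lambda$, $M$ and $s$.*

*Proof.* Choose $\gamma$ with $\max_{i\ne j}|\mathbf e_i\cdot\mathbf e_j|<\gamma<1$. In each row $R_{j\kappa}$ select $2q+1$ consecutive points with $|t|\le t_0:=(q+1)\max_i|\mathbf b_i|$. Take $s_0\ge\max(1,2t_0)$ so large that, when $|\kappa|\ge s_0$, these points satisfy $|\mathbf k\cdot\mathbf e_i|\le\gamma|\kappa|$ for all $i\ne j$.

At the selected points of such a row, its own contribution $S=A_{j\kappa}(t)+|\mathbf k|B_{j\kappa}(t)$ obeys

$$|S|\le CMe^{a|\kappa|}+C|\kappa|^q\,|\lambda|_{\gamma|\kappa|}.$$

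Put $v=(t+|\mathbf k|)/|\kappa|$, so that

$$t/|\kappa|=(v-v^{-1})/2,\qquad |\mathbf k|/|\kappa|=(v+v^{-1})/2 .$$

Then $v^qS$ is a polynomial in $v$ of degree at most $2q$. The selected values of $v$ lie in $[1/2,2]$. They are at least $c/|\kappa|$ apart, because $dv/dt=v/|\mathbf k|$. Lagrange interpolation therefore bounds the coefficients of this polynomial by $C|\kappa|^{2q}\max|S|$.

Regard $A_{j\kappa}$ and $|\kappa|B_{j\kappa}$ as polynomials in $t/|\kappa|$. The linear map from this pair to $v^qS$ does not depend on $\kappa$. It is injective, since $\sqrt{1+x^2}$ is not a rational function. Hence the weights of the row obey a bound of the same form, and

$$|\lambda|_s\le|\lambda|_{s_0}+Cs^{3q}\big(Me^{as}+|\lambda|_{\gamma s}\big),\qquad s\ge s_0.\tag{4}$$

Choose $s_1\ge s_0$ such that $Cs^{3q}e^{-a'(1-\gamma)s}\le1/2$ for $s\ge s_1$. Finitely many applications of (4) give $|\lambda|_{s_1}\le C(M+|\lambda|_{s_0})$. For any $s_2$, the finite number $w=\sup_{s\le s_2}|\lambda|_se^{-a's}$ then satisfies $w\le C(M+|\lambda|_{s_0})+w/2$, with $C$ independent of $s_2$. ∎

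The second estimate interprets a multiplier as a distribution of sources on lines. Introduce a vertical coordinate $\zeta$ and the region

$$D_a=\{(\mathbf r,\zeta)\in\mathbb R^3:\ \operatorname{dist}(\mathbf r,Z)^2+\zeta^2>a^2\}.$$

**Lemma 2.** *Suppose that $a\ge0$ and $|\lambda|_s\le C_{a'}e^{a's}$ for every $a'>a$. Then*

$$\Psi_A(\mathbf r,\zeta)=\sum_{\mathbf k}A(\mathbf k)\,e^{-i\mathbf k\cdot\mathbf r-|\mathbf k|\zeta}\qquad(\zeta>a)$$

*extends to a harmonic function on $D_a$ that is odd in $\zeta$. On each compact subset it has a bound that depends on $\lambda$ only through the constants $C_{a'}$. The same holds for the analogous series $\Psi_B$.*

*Proof.* The series converges absolutely for $\zeta>a$, so it can be summed by rows. Use coordinates $\mathbf r=\mathbf r_j+x\mathbf e_j+y\mathbf n_j$. The row $R_{j\kappa}$ contributes $A_{j\kappa}(i\partial_y)E_{j\kappa}$, where Poisson summation gives

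$$E_{j\kappa}:=e^{-i\kappa x}\sum_{\mathbf k\in R_{j\kappa}}e^{-ity-|\mathbf k|\zeta}=\frac{2e^{-i\kappa x}}{|\mathbf b_j|}\sum_{n\in\mathbb Z}\epsilon_n\frac{|\kappa|\,\zeta\,K_1(|\kappa|\rho_n)}{\rho_n}.\tag{5}$$

Here $|\epsilon_n|=1$, $\rho_n^2=(y-2\pi n/|\mathbf b_j|)^2+\zeta^2$, and $K_1$ is the modified Bessel function. For $\kappa=0$ the last fraction means $\zeta/\rho_n^2$.

Each term on the right, including its factor $e^{-i\kappa x}$, is odd in $\zeta$ and harmonic away from the line $\rho_n=0$. On a compact subset of $D_a$, choose $a<a'<a''<\inf\rho_n$. Since $uK_1(u)\le C(1+u)e^{-u}$ and $\sum_n|\zeta|/\rho_n^2$ is bounded, we have $|E_{j\kappa}|\le Ce^{-a''|\kappa|}$. Interior estimates for harmonic functions, applied on a slightly larger compact set, give the same decay for derivatives. The weights are at most $C_{a'}e^{a'|\kappa|}$, so the sum over rows converges uniformly. ∎

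### 3.3 Graded electrodes

In (1), the potential in the plane $z=h$ determines the vertical field there. Along the lanes, the two can nevertheless be chosen independently.

**Proposition 1.** *Let $f_0$ and $g_0$ be real trigonometric polynomials with frequencies in $\Lambda$. There is a real trigonometric polynomial $\sigma$ such that, on every lane,*

$$\partial_n^{\,l}\phi_\sigma=\partial_n^{\,l}f_0\quad(0\le l\le q),\qquad \partial_n^{\,l}\partial_z\phi_\sigma=\partial_n^{\,l}g_0\quad(0\le l\le q-1).$$

The underlying idea is the antilocality of the square root of the Laplacian; compare [16] and the approximation theorem of [17].

*Proof.* The requirements prescribe the values of all the sums (3), with only finitely many nonzero. Each $\mathbf k$ lies in $J$ rows, so (3) is a linear map between spaces of finitely supported sequences.

Suppose the prescribed values lie outside its range. Then some linear functional vanishes on the range but not on these values. Such a functional is a multiplier with

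$$T_\lambda\equiv0,\qquad \sum_{\mathbf k}\big[A(\mathbf k)\hat f_0(\mathbf k)-B(\mathbf k)\hat g_0(\mathbf k)\big]\ne0.\tag{6}$$

Lemmas 1 and 2 apply with $a=M=0$. The identity $A=-|\mathbf k|B$ gives $\Psi_A=\partial_\zeta\Psi_B$ for $\zeta>0$, and hence throughout the connected region $D_0$. The left side is odd in $\zeta$ and the right side is even, so both vanish. For $\mathbf r\notin Z$, the function $\Psi_B$ is then both constant and odd in $\zeta$, so it vanishes too. Thus $A\equiv B\equiv0$, contradicting (6).

A finitely supported solution $F$ therefore exists. Set $\hat\sigma=Fe^{h|\mathbf k|}$ and take the real part of $\sigma$. ∎

### 3.4 Two-level electrodes

Schmied, Wesenberg and Leibfried [18] used linear programming to obtain two-level patterns that meet finitely many conditions at isolated trap sites. The same principle appears in the Markov moment problem [19] and in best approximation in the mean [20]. A continuous lane imposes infinitely many conditions, and a limit of two-level patterns can be graded. Lemmas 1 and 2 allow us to prevent this.

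**Proposition 2.** *Let $\sigma_0$ be a periodic pattern with $\delta\le\sigma_0\le1-\delta$ for some $\delta>0$. There is a periodic function $G$, real analytic off $Z$ and not identically zero on any polygon, such that the two-level pattern $\chi=\mathbf 1_{\{G>0\}}$ has the following property: $\phi_\chi$ and $\phi_{\sigma_0}$ agree on all lanes, together with all derivatives up to order $q$.*

*Proof.* **Choice of objective.** In each polygon, up to translation, pick a point $\mathbf r_*$. There is a $\rho_*>0$ such that the balls of radius $\rho_*$ about the points $(\mathbf r_*,h)$ lie in $D_h$. For any $\Psi$ harmonic on $D_h$, the Taylor series of $s\mapsto\Psi(\mathbf r_*+s\mathbf n_1,h)$ has radius of convergence at least $\rho_*$. Set

$$K(\mathbf r)=\frac1{2-\cos(N_0\,\mathbf b_1\cdot\mathbf r)}.$$

Its poles lie at $N_0\mathbf b_1\cdot\mathbf r\in2\pi\mathbb Z\pm i\operatorname{arcosh}2$, so its corresponding Taylor radius is less than $4/(N_0|\mathbf b_1|)$. Fix the integer $N_0$ so that this is below $\rho_*$. Then:

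$(*)$ For every $\Psi$ harmonic on $D_h$, there is no polygon on which $K+\Psi(\cdot,h)$ vanishes identically.

**Finitely many rows.** For a multiplier $\lambda$, write

$$\Psi_\lambda=\Psi_A-\partial_\zeta\Psi_B=\sum_{\mathbf k}T_\lambda(\mathbf k)e^{-i\mathbf k\cdot\mathbf r-|\mathbf k|\zeta}.$$

The functions $u=\Psi_\lambda(\cdot,h)$, with $\lambda$ supported on rows $|\kappa|\le n$, form a finite-dimensional space. It is closed under complex conjugation, which exchanges $\kappa$ and $-\kappa$. Let $X_n$ be the space of its real members. For any pattern, $\langle u\sigma\rangle=\sum T_\lambda F$ is the weighted total of the sums (3).

Consider the functional

$$\mathcal J(G)=\langle\max(G,0)-\sigma_0G\rangle\ \ge\ \delta\langle|G|\rangle .$$

By this inequality it attains a minimum on $K+X_n$, say at $G_n=K+u_n$. Since $\mathcal J(G_n)\le\mathcal J(K)\le1$,

$$\langle|u_n|\rangle\le M:=1+1/\delta.\tag{7}$$

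By Lemma 2 with $a=0$, the function $G_n$ is real analytic on the whole plane. By $(*)$ it is nonzero, so its zero set has zero area. We may therefore differentiate $\mathcal J$ at $G_n$. With $\chi_n=\mathbf 1_{\{G_n>0\}}$ this gives

$$\langle(\chi_n-\sigma_0)u\rangle=0\qquad\text{for all }u\in X_n.\tag{8}$$

**Uniform bounds.** Let $\lambda_n$ be a multiplier for $u_n$. By (7), $|T_{\lambda_n}(\mathbf k)|\le Me^{h|\mathbf k|}$.

Call the finitely many weights with $|\kappa|\le s_0$ the *low part* of a multiplier. Let $\mathcal R$ be the space of low parts of multipliers with $T_\lambda\equiv0$. By adding such a multiplier to $\lambda_n$, we make its low part orthogonal to $\mathcal R$ without changing $T_{\lambda_n}$.

These low parts are bounded. If not, pass to a subsequence on which their norms diverge, and divide each $\lambda_n$ by that norm. Lemma 1 bounds every weight of the rescaled multipliers, so a further subsequence converges weight by weight. Each value $T_\lambda(\mathbf k)$ involves only finitely many weights, so the limit has $T_\lambda\equiv0$. Its low part is then a unit vector both in $\mathcal R$ and orthogonal to $\mathcal R$, which is impossible.

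Lemmas 1 and 2 with $a=h$ now bound $\Psi_{\lambda_n}$ on compact subsets of $D_h$, uniformly in $n$. The change of multiplier leaves $\Psi_{\lambda_n}$ unchanged for $\zeta>h$. By continuity, $\Psi_{\lambda_n}(\mathbf r,h)=u_n(\mathbf r)$ still holds for $\mathbf r\notin Z$.

**The limit.** A subsequence of $\Psi_{\lambda_n}$ converges locally uniformly to a harmonic function $\Psi$ on $D_h$. Along it, $G_n\to G:=K+\Psi(\cdot,h)$ off $Z$. By $(*)$, the zero set of $G$ has zero area, so $\chi_n\to\chi$ almost everywhere. Dominated convergence in (8) shows that every sum (3) has the same value for $\chi$ as for $\sigma_0$. ∎

On each compact subset of a polygon, the electrode edges lie in the zero set of a nonzero analytic function, and so consist of finitely many analytic arcs. The proof does not exclude an accumulation of edges toward the lines $Z$. Section 4.3 gives patterns with finitely many edges and bounds their error.

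## 4 Results

### 4.1 Field-free networks

**Theorem.** *Let $h>0$, and let the network be one of the following:*

*(a) any network of section 3 in which each crossing involves two lanes that are not perpendicular, such as an oblique rhombic or a kagome network;*

*(b) a rectangular grid;*

*(c) a regular triangular grid.*

*Then there is a periodic two-level pattern, with edges as in Proposition 2, for which the network is ideal. In particular, $U=0$ along every route through the array.*

*Proof.* Take $q=2$ and $f_0=\prod_j(1-\cos\theta_j)$. In cases (b) and (c) take $g_0=0$. In case (a) take

$$g_0=\sum_{i<j}\sin\theta_i\,\sin\theta_j\prod_{l\ne i,j}(1-\cos\theta_l).$$

Let $\sigma$ be given by Proposition 1. Apply Proposition 2 to $\sigma_0=\frac12+\varepsilon\sigma$ with $\varepsilon>0$ small, and write $\phi_\chi=\frac12+\varepsilon\phi$.

Both $\nabla f_0$ and $g_0$ vanish on the lanes, which gives condition 1. On a lane of family $j$,

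$$\partial_n^2\phi=|\mathbf b_j|^2\prod_{i\ne j}(1-\cos\theta_i).$$

This is positive except at crossings. It gives condition 2, and it excludes further zeros near any lane point that is not a crossing.

Now put the origin at a crossing of $\nu$ lanes, given by linear equations $\ell_i(\mathbf r)=0$. In the plane of the lanes, every homogeneous Taylor term of $\phi-f_0$ is divisible by $\prod\ell_i^3$. Every such term of $\partial_z\phi-g_0$ is divisible by $\prod\ell_i^2$. By Laplace's equation, $f_0$ and $g_0$ therefore determine the Taylor series of $\phi$ through degree $2\nu$. We check in each case that the gradient of the leading term $\phi_d$, of degree $d$, vanishes only on the lanes.

(a) Here $\phi_3\propto z\ell_1\ell_2-\frac13(\nabla\ell_1\cdot\nabla\ell_2)z^3$, the hexapole of [14]. At $z=0$, a critical point requires $\ell_1\ell_2=0$. At $z\ne0$, the horizontal derivatives force $\mathbf r=0$. The vertical derivative is then nonzero because the crossing is oblique.

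(b) Here $\phi_4\propto x^2y^2-z^2(x^2+y^2)+\frac13z^4$, the octupole of [14]. At $z=0$, a critical point requires $xy=0$. At $z\ne0$, the vertical derivative gives $x^2+y^2=\frac23z^2$. The horizontal equations $x(y^2-z^2)=y(x^2-z^2)=0$ then force $x=y=0$, a contradiction.

(c) In cylindrical coordinates,

$$\phi_6\propto r^6(1-\cos6\vartheta)-18r^4z^2+24r^2z^4-\tfrac{16}5z^6 .$$

By homogeneity, $\phi_6=0$ at any critical point. At $z=0$ this leaves only the lanes, and it excludes the rest of the vertical axis. Elsewhere put $w=z^2/r^2$. The angular derivative gives $\cos6\vartheta=\pm1$, and the vertical derivative gives $w^2-5w+\frac{15}8=0$. Using the latter, $\phi_6=0$ reduces to $28w-14=\pm1$. This is impossible because both roots $w$ are irrational.

In all three cases the Hessian of $\phi_d$ is nonzero on the lanes away from the origin. Let $\Delta(\mathbf p)$ be the distance from a point $\mathbf p$ to the lanes through the origin. Compactness of the unit sphere and homogeneity give

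$$|\nabla\phi_d(\mathbf p)|\ge c\,|\mathbf p|^{d-2}\Delta(\mathbf p).$$

The remainder $\phi-\phi_d$ has zero gradient on the lanes and a Hessian of size $O(|\mathbf p|^{d-1})$. Its gradient is therefore at most $C|\mathbf p|^{d-1}\Delta(\mathbf p)$. For small $|\mathbf p|$ the leading term dominates, so there is no further zero near the crossing. The network is compact up to translations, and condition 3 follows. ∎

The triangular grid contains a honeycomb, whose Y junctions each use three of the six legs at a vertex. The three unused legs cannot be dispensed with, because straight null lines must continue through the junction [14].

### 4.2 An explicit trap

The theorem does not specify the strength of the confinement. However, Proposition 2 transfers the strength of any graded design without loss, so one graded example gives a concrete figure.

Put $X=x/4h$ and $Y=y/h$, and take the lanes $Y\pm X\in2\pi\mathbb Z$. They cross at $28^\circ$, and successive junctions are $\pi\sqrt{17}\,h\approx13h$ apart. Let

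$$\begin{aligned}f&=(\cos X-\cos Y)^2\,(\cos Y+p_1\cos X+p_2\cos Y\cos2X+p_3\cos3X)\\&=\sum_{j,l}c_{jl}\cos jY\cos lX .\end{aligned}$$

With $W_{jl}=\sqrt{j^2+l^2/16}$, define

$$\sigma_0=\frac12+\frac1{46}\sum_{j,l}c_{jl}\,e^{W_{jl}}\cos jY\cos lX.\tag{9}$$

At height $h$ the potential is $\frac12+f/46$, whose horizontal gradient vanishes on the lanes. The vertical derivative is $-\Gamma/46h$, where $\Gamma=\sum d_{jl}\cos jY\cos lX$ and $d_{jl}=W_{jl}c_{jl}$. It vanishes on the lanes exactly when

$$\begin{aligned}2d_{10}+2d_{01}+d_{12}+d_{21}+d_{32}+d_{23}&=0,\\ 2d_{30}+2d_{03}+d_{12}+d_{21}+d_{14}&=0,\\ 2d_{05}+d_{32}+d_{23}+d_{14}&=0.\end{aligned}$$

These three linear equations have a unique solution, $(p_1,p_2,p_3)\approx(0.2287,-0.6371,0.1049)$. The nonzero coefficients are:

| $jl$ | $c_{jl}$ | value | $jl$ | $c_{jl}$ | value |
|---|---|---|---|---|---|
| 10 | $\frac54-p_1+\frac14p_2$ | 0.8620 | 03 | $\frac14p_1-\frac12p_2+p_3$ | 0.4806 |
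| 01 | $-1+\frac54p_1-\frac12p_2+\frac14p_3$ | −0.3693 | 14 | $\frac14p_2-p_3$ | −0.2642 |
| 12 | $\frac12-p_1+\frac54p_2-p_3$ | −0.6300 | 32 | $\frac14p_2$ | −0.1593 |
| 21 | $-1+\frac12(p_1-p_2)$ | −0.5671 | 23 | $\frac12(p_3-p_2)$ | 0.3710 |
| 30 | $\frac14$ | 0.2500 | 05 | $\frac14p_3$ | 0.0262 |

Since $\sum|c_{jl}|e^{W_{jl}}\approx22.7<23$, the pattern (9) lies strictly between 0 and 1. Apply Proposition 2 to it with $q=2$.

By symmetry it suffices to examine the lane $Y=X$. There $\partial_n^2f$ is proportional to $\sin^2X\cos X\,(1.124-0.427\cos2X)$, which vanishes only at the junctions and midway between them. At the midpoints,

$$|\partial_Y\Gamma|=|d_{10}-d_{12}+d_{14}-3d_{30}+3d_{32}|\approx2.51,$$

so the Hessian is nonzero there too. At the junctions, $|\partial_Y^2\Gamma|=|\sum j^2d_{jl}|\approx0.77$, so the hexapole is nonzero. The argument of case (a) shows that the resulting two-level trap is ideal.

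At a midpoint, the transverse Hessian eigenvalues are $\pm2.51\sqrt{17/16}/(46h^2)\approx\pm0.056/h^2$. Take the operating values of [3]: $^{24}\mathrm{Mg}^+$, $V=113$ V, $\Omega/2\pi=90.7$ MHz and $h=38\ \mu$m. The junctions are then 0.49 mm apart, and the radial frequency midway between them is

$$\omega=\frac{0.056\,QV}{\sqrt2\,m\Omega h^2}\approx2\pi\times3.5\ \text{MHz}.$$

### 4.3 Finitely many rails

For fabrication, one can give up exactness in exchange for closed-form edges by using pulse-width modulation [21]. Let $\sigma_0$ be any of the graded trigonometric polynomials above. Take the $y$ axis along a vector of $\Lambda$ of length $k_0>\pi\max|\partial_y\sigma_0|$, and apply rf wherever

$$\cos k_0y>\cos\pi\sigma_0(\mathbf r).\tag{10}$$

The edges $k_0y\pm\pi\sigma_0\in2\pi\mathbb Z$ are disjoint analytic graphs over $x$. The electrodes are thus smooth rails of pitch $2\pi/k_0$. The Fourier series of a rectangular pulse gives their pattern $\chi$ as

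$$\chi-\sigma_0=\sum_{n\ne0}\frac{\sin\pi n\sigma_0}{\pi n}\,e^{ink_0y},$$

with uniformly bounded symmetric partial sums.

Integrate term by term against the gradient of the Poisson kernel $P=z/[2\pi(x^2+y^2+z^2)^{3/2}]$ at $z=h$. In the $n$th term, shift the contour of integration in $y$ by $i\eta\operatorname{sgn}n$, where $0<\eta<h$. No singularity is crossed. Put

$$\mu=\max|\operatorname{Im}\sigma_0(x,y+i\eta)|,\qquad I_\eta=\iint|\nabla P(x,y+i\eta,h)|\,dx\,dy .$$

On the shifted contour, $|\sin\pi n\sigma_0|\le e^{\pi|n|\mu}$. Since $\sigma_0$ produces no field on the lanes, at every lane point

$$|\nabla\phi_\chi|\le\frac{2I_\eta}{\pi}\,\frac{\xi}{1-\xi},\qquad \xi=e^{\pi\mu-k_0\eta},\tag{11}$$

provided $\xi<1$. The barrier therefore falls exponentially with the ratio of ion height to pitch. The same argument for higher derivatives shows that the confinement converges to that of the graded design.

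For the pattern (9), take $\eta=h/2$ and put $L^2=x^2+y^2+\frac34h^2$. The complexified squared distance has real part $L^2$, and the complexified position vector has norm at most $\sqrt{5/3}\,L$. Hence $2\pi|\nabla P|\le L^{-3}+\sqrt{15}\,hL^{-4}$, which integrates to $I_\eta<3.74/h$. The table gives

$$\pi\mu\le\frac\pi{46}\sum|c_{jl}|e^{W_{jl}}\sinh(j/2)<2.01 .$$

With $k_0=25/h$, equation (11) gives $|\nabla\phi_\chi|<7\times10^{-5}/h$. For the operating values above, the pitch is 9.6 μm and the barrier is below $1.4\times10^{-7}$ eV along the entire network.

### 4.4 Harmonic confinement at a junction

At an exactly field-free crossing, the confinement is necessarily anharmonic [14]. Harmonic confinement can be retained by steering the ion off the minimum, as is done in [8,11]. We now determine the cost of doing so.

Use units with $h=1$, and let $H=\|\nabla\nabla\phi\|$ be the operator norm of the Hessian. Static potentials are harmonic functions, so the squared secular frequencies sum to $\nabla^2U/m$, which is proportional to $\sum_{i,j}(\partial_i\partial_j\phi)^2$. Up to constant factors, $H$ therefore measures the available secular frequency. Let $H_{\min}$ and $U_{\max}$ denote extreme values along the transport paths.

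Call a branch point $\mathbf o$ *open*, with parameters $\beta,\rho_0>0$, if for every $\rho\le\rho_0$ the paths contain two points at distance $\rho$ from $\mathbf o$ that subtend an angle with sine at least $\beta$. This says that the legs separate at a definite angle.

**Proposition 3.** *Fix $Q$, $m$, $V$ and $\Omega$. In each trap of case (a) or section 4.2, and for every sufficiently small $H_0>0$, there are transport paths with*

$$H_{\min}\ge H_0,\qquad U_{\max}\le CH_0^4,$$

*whose branch points are open with parameters independent of $H_0$. Conversely, above any pattern $0\le\sigma\le1$, paths with an open branch point at height at least 1 have $U_{\max}\ge cH_{\min}^4$, where $c$ depends on $\beta$ and $\rho_0$ but not on the pattern.*

*Proof.* Place each branch point a small distance $\rho$ above its crossing. Join it by straight segments to the four lane points at distance $\rho$ from the crossing, and follow the lanes from there. The branch point is open, with $\beta$ equal to half the sine of the crossing angle.

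The segments stay between $\rho/\sqrt2$ and $\rho$ from the crossing. The Hessian of $\phi_3$ is linear in position and vanishes only at the origin. Together with condition 2, this gives $H\ge c\rho$ along all the paths, while $|\nabla\phi|\le C\rho^2$. Taking $\rho=H_0/c$ proves the first claim.

For the converse, let $H$ be the value at $\mathbf o$. A traceless symmetric $3\times3$ matrix of norm $H$ has two eigenvalues of modulus at least $H/2$. Of the two path points at distance $\rho$, one, say $\mathbf p$, lies in a direction whose angle to the remaining eigenvector has sine at least $\beta/2$.

Since $0\le\phi\le1$, interior estimates bound $H$, and the third derivatives within distance $1/2$ of $\mathbf o$, by a constant $C_3$ independent of the pattern. Taylor's theorem gives

$$|\nabla\phi(\mathbf p)-\nabla\phi(\mathbf o)|\ge\tfrac14\beta H\rho-\tfrac12C_3\rho^2 .$$

Choose $\rho=\beta H/(4C_3)$, enlarging $C_3$ if necessary so that $\rho\le\min(\rho_0,1/2)$ for all patterns. Then $|\nabla\phi|\ge\beta^2H^2/(64C_3)$ at $\mathbf o$ or at $\mathbf p$, and (2) completes the proof. ∎

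## 5 Conclusions

Junction barriers are not forced by planar electrodes or by the use of a single rf source. Within the gapless plane model, periodic two-level patterns can guide ions through a two-dimensional array in exactly zero rf field. With oblique crossings, the same traps attain the optimal exponent relating the barrier to harmonic confinement.

Several questions remain. We have not shown that an exact pattern can have finitely many edges per cell; the rails (10) have this property but leave an exponentially small barrier. We have not maximized the trap depth or excluded rf nulls outside the confining tube. The right-angle and six-leg crossings confine at higher order than the oblique ones and are likely to be less useful in practice. Finally, electrode gaps, finite chip size and fabrication errors lie outside the model and would have to be included in the design of a device.
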